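\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short route from conformal restriction\\ to highest-weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedrich and Werner that the boundary correlation functions of a conformal restriction measure generate a highest-weight representation of the Witt algebra and satisfy the level-two relation attached to SLE. For a suitable product, the correlation functions with exponent $h$ form the $h$-th power of those of the Brownian excursion. The Ward identities then follow from the Leibniz rule, and the commutation relations from a single induction.
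\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the link, found by Friedrich and Werner \cite{FW}, between conformal restriction, Schramm-Loewner evolutions (SLE) and representations of the Witt algebra $\mathcal A$.

Let us first recall where this result comes from. Belavin, Polyakov and Zamolodchikov \cite{BPZ} predicted that critical planar systems are governed by degenerate highest-weight representations of the Virasoro algebra. Schramm \cite{S} later introduced SLE in order to describe the interfaces of these systems. Lawler, Schramm and Werner \cite{LSW} then classified the restriction measures by an exponent $h$, and built the two-sided ones by attaching Brownian bubbles, with an intensity $\lambda$, to an SLE$_\kappa$ curve. Their formulas for $h$ and $-\lambda$ are those for the weight and the central charge of a representation that is degenerate at level two.

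The theorem of \cite{FW} accounts for this coincidence. It concerns the renormalized probabilities $B_n$ that a restriction sample meets $n$ small slits on the boundary, and it has three parts.
\begin{itemize}
\item The functions $B_n$ exist and satisfy Ward identities (Propositions \ref{p.limit} and \ref{p.ward} below).
\item Their Laurent coefficients define a representation of $\mathcal A$ with highest weight $h$ (Proposition \ref{p.rep}).
\item For SLE with bubbles they satisfy a relation at level two, which determines $h$ and $\lambda$ in terms of $\kappa$ (Propositions \ref{p.deg} and \ref{p.sle}).
\end{itemize}

In \cite{FW}, existence is obtained from the construction of restriction measures by unions of reflected and conditioned Brownian motions. The Ward identities come from a perturbation of the domain, which involves curved slits and an exchange of limits. The commutation relations are checked case by case, by expanding $l_Ml_{N_1}\cdots l_{N_k}B$ over the subsets of the indices. The level-two relation is derived from the evolution of the $n$-slit probabilities, by an argument that is only outlined when bubbles are present. The same approach is taken in \cite{FW0,F} and summarized in \cite{W}. Doyon, Riva and Cardy \cite{DRC} have given another derivation of the Ward identities by conformal perturbation. Virasoro actions on a different space, that of SLE local martingales, are constructed in \cite{BB,Ky}.

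Our starting point is that the sequence $B=(B_n)$ equals $X^h$, where $X$ is an explicit sum over paths. This reduces both existence and the Ward identities to the case $h=1$. Next, instead of commuting two of the operators $l_N$ with each other, we commute one of them with a differential operator. That commutator is immediate and holds on all vectors, and it gives the whole representation at once. Finally, the level-two vector vanishes because it solves a Ward recursion with initial value zero.

Several ingredients are borrowed. The path sums, their interpretation through the order in which the slits are visited, and the formula for $B$ when $h$ is an integer are in \cite{FW}, where our product is implicit. Identity (\ref{e.edge}), and its use for inserting a vertex in a graph, appear in the work of Hurley and Tuite \cite{HT} on Virasoro correlation functions; see also \cite{GG} for such graph sums. Identity (\ref{e.mixed}) and the proof of Proposition \ref{p.deg} are elementary versions of two ideas of \cite{BPZ}: the transformation rule for the stress tensor, and the decoupling of null vectors. The It\^o computation in Proposition \ref{p.sle} is that of \cite{LSW}.

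\section{Background}

\subsection{Chordal restriction}

A hull is a compact set $A=\overline{A\cap\HH}$ whose complement in the upper half-plane $\HH$ is simply connected. Let $\Phi_A:\HH\setminus A\to\HH$ be the conformal map with $\Phi_A(z)-z\to0$ at infinity. A random set $K$ satisfies one-sided restriction with exponent $h>0$ if
\begin{equation}\label{e.rest}
P[K\cap A=\emptyset]=\Phi_A'(0)^h
\end{equation}
for all hulls with $A\cap\R\subset(0,\infty)$. It satisfies two-sided restriction if (\ref{e.rest}) holds whenever $0\notin A$. This formula characterizes the restriction measures \cite{LSW}, and it is all that we shall use about $K$.

The Brownian excursion is the strong Markov process in $\overline\HH$ whose real and imaginary parts are a Brownian motion and an independent three-dimensional Bessel process. Started from $z\notin A$, it avoids the hull $A$ with probability
\begin{equation}\label{e.exc}
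\frac{\operatorname{Im}\Phi_A(z)}{\operatorname{Im}z}\quad\hbox{if }z\in\HH,
\qquad\qquad \Phi_A'(z)\quad\hbox{if }z\in\R;
\end{equation}
see \cite{V}, or \cite[Proposition 4.1]{LSW} and its proof.

\subsection{Chordal SLE and bubbles}\label{s.sle}

The following is needed only in Section \ref{s.cloud}. Let $W_t$ be $\sqrt\kappa$ times a standard Brownian motion, and solve $\partial_tg_t=2/(g_t-W_t)$ with $g_0(z)=z$. Then $g_t$ maps the unbounded component of $\HH\setminus\gamma[0,t]$ onto $\HH$, where $\gamma$ is the SLE$_\kappa$ curve. For a hull $A$ not yet reached by the Loewner chain, put $\phi_t=\Phi_{g_t(A)}$. Loewner's equation for the curve $\Phi_A(\gamma)$ and the chain rule give \cite[Section 5]{LSW}
\begin{equation}\label{e.loew}
\partial_t\phi_t(z)=\frac{2\phi_t'(W_t)^2}{\phi_t(z)-\phi_t(W_t)}-\frac{2\phi_t'(z)}{z-W_t},
\end{equation}
an identity that extends analytically to $z=W_t$.

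The Brownian bubble measure $\nu$ lives on loops in $\overline\HH$ rooted at $0$. The loops that meet a hull $A\not\ni0$ have mass $-S\Phi_A(0)/6$, where $S$ is the Schwarzian derivative \cite[Section 7]{LSW}. Take a Poisson process of pairs $(\eta,t)$ with intensity $\lambda\,\nu\otimes dt$, independent of $\gamma$. We write $\Gamma_{\kappa,\lambda}$ for the union of $\gamma$ and of all the loops $g_t^{-1}(W_t+\eta)$.

\section{Boundary correlation functions}

We call a \emph{vector} a sequence $w=(w_0,w_1,\ldots)$ in which $w_n$ is a symmetric rational function of $x_1,\ldots,x_n$. For $J\subset[n]=\{1,\ldots,n\}$, we write $w(x_J)$ for the value of $w_{|J|}$ at $(x_j)_{j\in J}$. The product
$$
(uw)_n=\sum_{J\subset[n]}u(x_J)\,w(x_{[n]\setminus J})
$$
is commutative and associative, with unit $\one=(1,0,0,\ldots)$.

Give a step from $a$ to $b$ the weight $(a-b)^{-2}$, and give a path the product of the weights of its steps. Let $X_n$ be the total weight of the paths that start at $0$ and visit each of $x_1,\ldots,x_n$ once. Let $T_n$ be the same sum with a final step back to $0$. In other words, $X_0=1$, $T_0=0$, and for $n\ge1$,
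$$
X_n=\sum_s\prod_{j=1}^n\frac1{(x_{s(j)}-x_{s(j-1)})^2},\qquad
T_n=\sum_s\frac1{x_{s(n)}^2}\prod_{j=1}^n\frac1{(x_{s(j)}-x_{s(j-1)})^2},
$$
where $s$ runs over the permutations of $[n]$ and $x_{s(0)}=0$. For any $h\in\C$, define
$$
B=X^h:=\sum_{k\ge0}\binom hk(X-\one)^k .
$$
Each component is a finite sum: $B_0=1$, and for $n\ge1$,
\begin{equation}\label{e.B}
B_n=\sum_{k=1}^n\binom hk\sum_{J_1\sqcup\cdots\sqcup J_k=[n]}X(x_{J_1})\cdots X(x_{J_k}),
\end{equation}
with the inner sum over ordered partitions into non-empty sets. As for any formal binomial series, $X^hX^{h'}=X^{h+h'}$.

We first check that these are the correlation functions of \cite{FW}. Fix distinct non-zero reals $x_1,\ldots,x_n$. Let $S_j$ be the slit $[x_j,x_j+i\eps_j\sqrt2]$, and put $\eps_J=\prod_{j\in J}\eps_j$.

\begin{proposition}\label{p.limit}
If $K$ satisfies one-sided restriction with exponent $h$ and the $x_j$ are positive, then
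$$
\lim_{\eps_1,\ldots,\eps_n\to0}\eps_{[n]}^{-2}\,P[K\hbox{ meets each of }S_1,\ldots,S_n]=B_n(x_1,\ldots,x_n).
$$
In the two-sided case, the $x_j$ may have either sign.
\end{proposition}

\noindent{\bf Proof.}
Let $p_J(z)$ be the probability that the excursion from $z$ meets all the $S_j$ with $j\in J$. We claim that for real $a\notin\{x_j:j\in J\}$,
\begin{equation}\label{e.p}
\eps_J^{-2}\,p_J(z)\to X(x_J-a)\quad\hbox{as }(z,\eps_1,\ldots,\eps_n)\to(a,0,\ldots,0).
\end{equation}
For one slit, (\ref{e.exc}) says that $p_{\{j\}}(z)$ is the mean of $1-\operatorname{Re}\Phi_{S_j}'$ over the segment $[\operatorname{Re}z,z]$. Since $\Phi_{S_j}'(z)=(1+2\eps_j^2/(z-x_j)^2)^{-1/2}$, the claim holds in this case. By the strong Markov property, the probability of meeting another slit $S_i$ and then $S_j$ is therefore $O(\eps_i^2\eps_j^2)$. So the probability that $S_j$ is met first, among the slits indexed by $J$, is still equivalent to $\eps_j^2/(x_j-a)^2$. The hitting point tends to $x_j$. Hence, by the Markov property and induction on $|J|$, the left side of (\ref{e.p}) tends to
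$$
\sum_{j\in J}(x_j-a)^{-2}\,X(x_{J\setminus\{j\}}-x_j)=X(x_J-a).
$$

Now put $p_J=p_J(0)$, and let $q_J$ be the corresponding probability for $K$. Apply (\ref{e.rest}) and (\ref{e.exc}) to $\bigcup_{j\in I}S_j$. By inclusion-exclusion,
$$
\sum_{J\subset I}(-1)^{|J|}q_J=\Big(1+\sum_{\emptyset\ne J\subset I}(-1)^{|J|}p_J\Big)^h\qquad\hbox{for all }I\subset[n].
$$
For small slits, the binomial expansion of the right side converges absolutely. Group its terms according to the union $J$ of the index sets that they involve. By induction on $|I|$, each group sums to $(-1)^{|J|}q_J$. Thus
$$
q_{[n]}=\sum_{k\ge1}\binom hk\sum_{J_1\cup\cdots\cup J_k=[n]}(-1)^m\,p_{J_1}\cdots p_{J_k},
\qquad m=|J_1|+\cdots+|J_k|-n,
$$
where the $J_i$ are non-empty. After division by $\eps_{[n]}^2$, the sum of the terms with disjoint $J_i$ tends to (\ref{e.B}), by (\ref{e.p}). In all other terms, $m\ge\max(1,k-n)$. Since $p_J\le C\eps_J^2$, their total contribution after division is at most
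$$
\sum_{k\ge1}\Big|\binom hk\Big|\,(2^nC)^k\,\big(\max_j\eps_j^2\big)^{\max(1,k-n)},
$$
which tends to $0$.
\qed

\medbreak
From here until Section \ref{s.cloud} no probability is used, and $h$ is any complex number. Let $x$ be an additional variable, put $v(z)=1/(z-x)+1/x$, and define
$$
(D_xw)_n=w_{n+1}(x,x_1,\ldots,x_n)+\sum_{j=1}^n\big(v(x_j)\partial_{x_j}+2v'(x_j)\big)w_n .
$$
The \emph{Ward identity with weight $h$} is the equation $D_xw=hx^{-2}w$. Written out, it is the recursion of \cite[Proposition 1]{FW}:
\begin{equation}\label{e.ward}
w_{n+1}(x,x_1,\ldots,x_n)=\frac h{x^2}w_n-\sum_{j=1}^n\Big\{\Big(\frac1{x_j-x}+\frac1x\Big)\partial_{x_j}-\frac2{(x_j-x)^2}\Big\}w_n .
\end{equation}
In each term of a product of vectors, every variable, including $x$, belongs to exactly one factor. This gives the Leibniz rule $D_x(uw)=(D_xu)w+u(D_xw)$.

\begin{proposition}\label{p.ward}
One has $D_xB=hx^{-2}B$ and $D_xT=2x^{-2}T+x^{-4}\one$.
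\end{proposition}

\noindent{\bf Proof.}
Since $(v(a)-v(b))/(a-b)=-1/((a-x)(b-x))$,
\begin{align}
-\big(v(a)\partial_a+v'(a)+v(b)\partial_b+v'(b)\big)\frac1{(a-b)^2}
&=\frac1{(a-b)^2}\Big(\frac1{a-x}-\frac1{b-x}\Big)^2\nonumber\\
&=\frac1{(a-x)^2(x-b)^2}.\label{e.edge}
\end{align}
So the operator on the left inserts $x$ in the step from $a$ to $b$. Similarly, multiplication by $-v'(b)=(b-x)^{-2}$ appends $x$ to a path that ends at $b$.

Each path in $X_{n+1}(x,x_1,\ldots,x_n)$ arises exactly once from a path in $X_n$ by one of these operations. When we add them up, each $x_j$ contributes the operator $-v(x_j)\partial_{x_j}-2v'(x_j)$. The origin contributes only $-v'(0)=x^{-2}$, because $v(0)=0$. Hence $D_xX=x^{-2}X$, and the Leibniz rule gives
$$
D_xX^h=hX^{h-1}D_xX=hx^{-2}X^h .
$$
For $T_n$ with $n\ge1$ there are only insertions. The count is the same, except that the origin contributes twice. For $n=0$, the formula reads $T_1(x)=x^{-4}$.
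\qed

\section{Highest-weight representations}

The Witt algebra $\mathcal A$ has a basis $(e_N)_{N\in\Z}$ with $[e_M,e_N]=(M-N)e_{M+N}$. Its usual action on quadratic differentials gives operators on vectors,
$$
(\LL_Nw)_n=-\sum_{j=1}^n\big(x_j^{N+1}\partial_{x_j}+2(N+1)x_j^N\big)w_n ,
$$
which satisfy the same relations. Following \cite{FW}, define a second family of operators $l_N$ by the Laurent expansion at $x=0$:
$$
w_{n+1}(x,x_1,\ldots,x_n)=\sum_{N\in\Z}x^{-N-2}\,(l_Nw)_n(x_1,\ldots,x_n).
$$
Apply $\LL_N$ to this expansion and read off the coefficient of $x^{-M-2}$. The part of $\LL_N$ that acts on $x$ sends $x^{-M-N-2}$ to $(M-N)x^{-M-2}$, and the rest acts on the coefficients. Hence, on \emph{every} vector,
\begin{equation}\label{e.mixed}
l_M\LL_N=\LL_Nl_M+(M-N)\,l_{M+N}.
\end{equation}
Moreover, the expansion $v(z)=\sum_{N<0}x^{-N-2}z^{N+1}$ shows that
\begin{equation}\label{e.D}
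D_x=\sum_{N\ge0}x^{-N-2}\,l_N+\sum_{N<0}x^{-N-2}\,(l_N-\LL_N).
\end{equation}
The Ward identity for $B$ therefore means that
\begin{equation}\label{e.hw}
l_NB=0\quad(N>0),\qquad l_0B=hB,\qquad l_NB=\LL_NB\quad(N<0).
\end{equation}
Let $V$ be the span of the vectors $l_{N_1}\cdots l_{N_k}B$ with $k\ge0$ and all $N_i<0$.

\begin{proposition}\label{p.rep}
The space $V$ is stable under all the $l_N$. On $V$, one has $l_N=\LL_N$ for $N<0$, and
$$
[l_M,l_N]=(M-N)\,l_{M+N}\qquad\hbox{for all }M,N\in\Z.
$$
Thus $V$ is a representation of $\mathcal A$ with highest-weight vector $B$ and highest weight $h$.
\end{proposition}

\noindent{\bf Proof.}
Let $\mathcal M$ be the Verma module of weight $h$, that is, the $\mathcal A$-module generated by an element $m_0$ subject to $e_0m_0=hm_0$ and $e_Nm_0=0$ for $N>0$. By the Poincar\'e-Birkhoff-Witt theorem, $m_0$ generates it freely over the enveloping algebra of $\operatorname{span}(e_N:N<0)$; see \cite{KR}. So there is a linear map $\pi$ from $\mathcal M$ to vectors such that $\pi m_0=B$ and $\pi e_N=\LL_N\pi$ for $N<0$.

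We claim that $l_M\pi m=\pi e_Mm$ for all $m\in\mathcal M$ and $M\in\Z$. For $m=m_0$, this is (\ref{e.hw}). If it holds for some $m$ and all $M$, then for $N<0$, (\ref{e.mixed}) gives
\begin{align*}
l_M\pi(e_Nm)&=\LL_Nl_M\pi m+(M-N)\,l_{M+N}\pi m\\
&=\pi\big(e_Ne_M+(M-N)e_{M+N}\big)m=\pi e_M(e_Nm).
\end{align*}
The claim follows by induction. Hence $V=\pi(\mathcal M)$, and stability and the commutation relations are inherited from $\mathcal M$. Finally, $l_N\pi=\pi e_N=\LL_N\pi$ for $N<0$.
\qed

\section{Degeneracy and evolution}

\subsection{The relation at level two}

The bubble operator $U$ of \cite{FW} is just multiplication by $T$, that is, $Uw=Tw$.

\begin{proposition}\label{p.deg}
Let $h,\kappa,\lambda\in\C$ with $\kappa\ne0$. If
\begin{equation}\label{e.values}
h=\frac{6-\kappa}{2\kappa}\qquad\hbox{and}\qquad\lambda=(8-3\kappa)h,
\end{equation}
then
\begin{equation}\label{e.deg}
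\Big(\frac\kappa2\,l_{-1}^2-2\,l_{-2}+\lambda U\Big)B=0 .
\end{equation}
Conversely, if $h\ne0$, then (\ref{e.deg}) implies (\ref{e.values}).
\end{proposition}

\noindent{\bf Proof.}
Put $c_1=2\kappa h+\kappa-6$ and $c_2=(3\kappa-8)h+\lambda$, so that (\ref{e.values}) means $c_1=c_2=0$. By Proposition \ref{p.rep}, the vector $u=(\frac\kappa2l_{-1}^2-2l_{-2})B$ satisfies
$$
l_0u=(h+2)u,\qquad l_1u=c_1\,l_{-1}B,\qquad l_2u=(3\kappa-8)hB,
$$
as well as $l_Nu=0$ for $N>2$ and $l_Nu=\LL_Nu$ for $N<0$. By Proposition \ref{p.ward} and the Leibniz rule, $D_x(TB)=(h+2)x^{-2}TB+x^{-4}B$. In view of (\ref{e.D}), the left side $w=u+\lambda TB$ of (\ref{e.deg}) satisfies
$$
D_xw=\frac{h+2}{x^2}\,w+\frac{c_1}{x^3}\,l_{-1}B+\frac{c_2}{x^4}\,B .
$$
Also $w_0=0$, since $T_0=0$ and the $\LL_N$ vanish on the component with no variables. If $c_1=c_2=0$, then $w$ solves the recursion (\ref{e.ward}) with weight $h+2$, so all the $w_n$ vanish. Conversely, if $w=0$, then $c_2B=0$ and $c_1l_{-1}B=0$. It remains to note that $B_0=1$ and $(l_{-1}B)_1=2h/x_1^3$.
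\qed

\medbreak
In particular, take $\lambda=0$ and $h>0$. The representation $V$ is then degenerate at level two, in the sense that $\frac\kappa2l_{-1}^2B=2l_{-2}B$, exactly when $\kappa=8/3$ and $h=5/8$.

\subsection{SLE and the cloud of bubbles}\label{s.cloud}

It is shown in \cite[Sections 6 and 7]{LSW} that for $0<\kappa\le8/3$, and with the values (\ref{e.values}), the set $\Gamma_{\kappa,\lambda}$ satisfies two-sided restriction with exponent $h$. This fact is also an input in \cite{FW}. Together with Propositions \ref{p.limit} and \ref{p.deg}, it shows that the correlation functions of this set satisfy (\ref{e.deg}). However, Friedrich and Werner obtain (\ref{e.deg}) without assuming the values of $h$ and $\lambda$ in advance. For this form of the statement, one slit is enough.

\begin{proposition}\label{p.sle}
Let $\kappa>0$ and $\lambda\ge0$. If $\Gamma_{\kappa,\lambda}$ satisfies one-sided restriction with some exponent $h>0$, then (\ref{e.values}) and (\ref{e.deg}) hold.
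\end{proposition}

\noindent{\bf Proof.}
Take $A=[1,1+i\eps\sqrt2]$, and stop $\gamma$ when it reaches the circle $|z|=1/2$. In the notation of Section \ref{s.sle}, write
$$
\phi_t(W_t+y)=\phi_t(W_t)+\phi_t'(W_t)\,(y+a_ty^2+b_ty^3+\cdots),
$$
so that $S\phi_t(W_t)/6=b_t-a_t^2$. By the Markov property and (\ref{e.rest}), the conditional probability that $\Gamma_{\kappa,\lambda}$ avoids $A$, given $\gamma[0,t]$, is
$$
Y_t=\phi_t'(W_t)^h\exp\Big(\lambda\int_0^t(b_s-a_s^2)\,ds\Big).
$$
Here the first factor accounts for the curve and the bubbles after time $t$, and the second for the earlier bubbles. At $z=W_t+y$, the right side of (\ref{e.loew}) is $\phi_t'(W_t)\,(-6a_t+(2a_t^2-8b_t)y+\cdots)$. By It\^o's formula, the drift of $Y_t$, divided by $Y_t$, is therefore
$$
h(2a_t^2-8b_t)+\kappa\big(3hb_t+2h(h-1)a_t^2\big)+\lambda(b_t-a_t^2)
=c_2\,(b_t-a_t^2)+h\,c_1\,a_t^2 .
$$
This expression is continuous in $t$ and $Y$ is a martingale, so it vanishes at $t=0$. Near the origin, $\phi_0(z)=z+\eps^2/(z-1)+O(\eps^4)$. Hence $a_0$ and $b_0$ are both equivalent to $-\eps^2$ as $\eps\to0$, which forces first $c_2=0$ and then $c_1=0$. This is (\ref{e.values}), and Proposition \ref{p.deg} gives (\ref{e.deg}).
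\qed

\section{Remarks}

We close by locating the remaining statements of \cite{FW} in this picture.
\begin{itemize}
\item Their formula for the correlation functions of a union of independent samples is the identity $X^{h_1+\cdots+h_N}=X^{h_1}\cdots X^{h_N}$.
\item Their Lemma 1, which says that $l_{N_1}\cdots l_{N_k}B=\LL_{N_1}\cdots\LL_{N_k}B$ for negative indices, is contained in Proposition \ref{p.rep}.
\item They reach negative values of $h$, $\kappa$ or $\lambda$ by analytic continuation. No such step is needed here, because Propositions \ref{p.ward}, \ref{p.rep} and \ref{p.deg} were proved for complex parameters.
\end{itemize}

\end{document}
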